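\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{On a generalized Wirtinger inequality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha_n(p,q,r)$ be the infimum of $\|u'\|_p/\|u\|_q$ over the periodic maps $u:(-1,1)\to\R^n$ such that $\int_{-1}^1|\xi\cdot u|^{r-2}\,\xi\cdot u=0$ for all $\xi\in\R^n$. For $n\ge2$ and $(p,q)\neq(2,2)$ we prove that the minimizers describe
\begin{align*}
&\text{circles} &&\text{if } q\le 4-p',\\
&\text{non-circular ovals} &&\text{if } 4-p'<q<p,\\
&\text{segments} &&\text{if } q\ge p.
\end{align*}
The equality $\alpha_n(p,q,r)=\alpha_n(p,q,q)$ holds exactly when $q\le(2r-1)p$, and we find its value. This extends the scalar theorems of Croce-Dacorogna, Gerasimov-Nazarov and Ghisi-Gobbino-Rovellini. For all $n\ge1$ we also allow constraints that are not powers, and we show that below the threshold in $r$ the constant increases strictly with $r$.
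\end{abstract}

\maketitle

\section{The main result}

The object of this paper is the best constant
\[
\alpha_n(p,q,r)=\inf\left\{\frac{\|u'\|_p}{\|u\|_q}:\ u\in W_n\setminus\{0\},\ \int_{-1}^1|\xi\cdot u|^{r-2}\,\xi\cdot u=0\ \ \forall\xi\in\R^n\right\}.
\]
Here $W_n$ is the space of $u\in W^{1,p}((-1,1);\R^n)$ with $u(-1)=u(1)$, extended periodically to $\R$. We write $\|u\|_q^q=\int_{-1}^1|u|^q$, with $|\cdot|$ the Euclidean norm. Unless stated otherwise, $p,q,r\in(1,\infty)$. For $n=1$ this is the constant of Croce and Dacorogna \cite{CD}, and for $r=2$ the constraint says that $u$ has mean zero. We denote by $\widetilde\alpha_n(p,q,r)$ the same infimum under the single vector constraint $\int_{-1}^1|u|^{r-2}u=0$.

Set $p'=p/(p-1)$, $R=(1+q/p')^{1/q}$ and
\[
f(\rho)=\rho\Big[1+\frac{p'}{q}(1-\rho^q)\Big]^{1/p'},\qquad 0\le\rho\le R.
\]
This function increases from $0$ to $f(1)=1$ and then decreases to $0$. For $m\in[0,1]$ and $m\in(0,1)$ respectively, put
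\[
K(m)=\pi m+2\int_{\{f>m\}}\sqrt{f^2-m^2}\,\frac{d\rho}{\rho},\qquad
\Theta(m)=\int_{\{f>m\}}\frac{m}{\sqrt{f^2-m^2}}\,\frac{d\rho}{\rho}.
\]
Uniqueness of a minimizer is always meant up to a constant factor, a translation of the variable and an orthogonal transformation of $\R^n$.

\begin{theorem}\label{main}
For every $n\ge2$,
\begin{align*}
\alpha_n(p,q,r)&=\alpha_n(p,q,q)=2^{\frac1p-\frac1q}\min_{[0,1]}K&&\text{if } q\le(2r-1)p,\\
\alpha_n(p,q,r)&<\alpha_n(p,q,q)&&\text{if } q>(2r-1)p.
\end{align*}
If $(p,q)\ne(2,2)$, exactly one of the following cases occurs.

(a) $p'+q\le4$. Then $\alpha_n(p,q,r)=2^{\frac1p-\frac1q}\pi$, and the unique minimizer is the circle $(\cos\pi x,\sin\pi x,0,\dots,0)$.

(b) $4-p'<q<p$. Then the equation $\Theta(m)=\pi/2$ has exactly one root $m_0\in(0,1)$, and
\[
\alpha_n(p,q,r)=2^{\frac1p-\frac1q}K(m_0)<\min\big\{2^{\frac1p-\frac1q}\pi,\ \alpha_1(p,q,r)\big\}.
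\]
The minimizer is unique. It describes a strictly convex, centrally symmetric plane curve which is not a circle.

(c) $q\ge p$. Then $\alpha_n(p,q,r)=\alpha_1(p,q,r)$, and every minimizer is a scalar minimizer multiplied by a fixed vector.

In the limit cases $q=1$ or $p=\infty$ (with $p>1$, $q<\infty$) one still has $\alpha_n(p,q,r)=2^{\frac1p-\frac1q}\min K$, and $\min K=\pi$ if and only if $p'+q\le4$.
\end{theorem}

The second theorem describes the role of the constraint. Let $\mathcal G_r$ be the set of odd continuous $g:\R\to\R$ such that $g(t)/t^{r-1}$ is positive and nondecreasing on $(0,\infty)$.

\begin{theorem}\label{second}
(i) Let $n\ge1$ and $g\in\mathcal G_r$. If $u\in W_n$ and $\int_{-1}^1g(\xi\cdot u)=0$ for all $\xi\in\R^n$, then
\[
\|u'\|_p\ge\alpha_n(p,q,r)\|u\|_q .
\]
The function $r\mapsto\alpha_n(p,q,r)$ is strictly increasing for $1<r\le\frac{p+q}{2p}$ and constant for $r\ge\frac{p+q}{2p}$.

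(ii) Let $n\ge2$. Then $\widetilde\alpha_n(p,q,r)=\alpha_n(p,q,r)$ if $r=2$ or $r=q$. On the other hand, for each $r>3$ there is $q_0=q_0(r)$ such that
\[
\widetilde\alpha_n(p,q,r)<\widetilde\alpha_n(p,q,q)\qquad\text{for all }q\ge q_0\text{ and all }p>1 .
\]
\end{theorem}

\begin{remark}
(i) The scalar problem with $r=2$ or $r=q$ goes back to Dacorogna, Gangbo and Sub\'{\i}a \cite{DGS}. For $2\le r\le q+1$, Croce and Dacorogna \cite{CD} obtained $\alpha_1(p,q,r)=\alpha_1(p,q,q)$ when $q\le rp+r-1$, and strict inequality when $q>(2r-1)p$. Their Beta function expression for $\alpha_1(p,q,q)$ equals $2^{1/p-1/q}K(0)$. The gap was closed by Gerasimov and Nazarov \cite{GN}, and without computer assistance by Ghisi, Gobbino and Rovellini \cite{GGR}: for all $p,q,r>1$,
\begin{equation}\label{scalar}
\alpha_1(p,q,r)\le\alpha_1(p,q,q),\quad\text{with equality if and only if } q\le(2r-1)p .
\end{equation}
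See \cite[Section 3]{NS} for the periodic formulation and the history. We use \eqref{scalar} as a known result, and only to locate the threshold $(2r-1)p$.

(ii) Theorem \ref{main} shows that the scalar constant remains valid for curves if and only if $q\ge p$. For $r=2$ it also gives the full range of the classical Wirtinger inequality. Namely, for $n\ge2$ the estimate
\[
\Big(\frac1{2\pi}\int_0^{2\pi}|u|^q\Big)^{1/q}\le\Big(\frac1{2\pi}\int_0^{2\pi}|u'|^p\Big)^{1/p}
\]
holds for all $2\pi$-periodic $u$ of mean zero if and only if $p'+q\le4$. In the limit case $p=\infty$, the exponent $q=3$ was found as a local threshold by Dietze, Kachmar and Lotoreichik \cite{DKL}.

(iii) Theorem \ref{second}(i) adds to \eqref{scalar} already for $n=1$. For instance, when $q\le3p$ the constant $\alpha_1(p,q,q)$ is valid for every odd, strictly increasing $g$ that is convex on $[0,\infty)$. It also answers a question raised in \cite{CD}: the minimum of $\alpha_1(p,q,r)$ over $2\le r\le q+1$ is attained at $r=2$, and only there if $q>3p$.

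(iv) A coordinatewise extension of \cite{CD} to $\ell^p$-valued functions, with $p=q$, appears in \cite{NRS}. For the Euclidean norm and $p=q$, the Euler-Lagrange system \eqref{system} and its integrability were studied by Liu and Zhang \cite{LZ}, following a question of Man\'asevich and Mawhin. In Lemma \ref{reduction}, the averaging over directions is the classical argument of Marcinkiewicz and Zygmund \cite{MZ}. Symmetrizing the halves of a loop is also a known device, see for example \cite{AK}.

(v) The function $\Theta$ is the period function of the planar isotropic $L_p$ dual Minkowski problem with exponents $(-p',q)$. It was studied by Li and Wan \cite{LW}, and Tao \cite{Tao} has determined the exact number of solutions of that problem for all exponents. We therefore claim no novelty for the number of roots of $\Theta=\pi/2$. Lemma \ref{studyK} gives a direct proof of what we need.

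(vi) Two questions are left open. We have no closed formula for the constant when $q>(2r-1)p$. We also do not know the exact range where $\widetilde\alpha_n(p,q,r)=\widetilde\alpha_n(p,q,q)$. By Theorem \ref{second}(ii) this range is not $q\le(2r-1)p$, which is why $\alpha_n$ is defined through projections. The limit case $p=q=2$, $r=1$ of this second question is the ovals conjecture of Benguria and Loss, for which see Suragan's recent proof \cite{Su}.
\end{remark}

\section{Proof of the main result}

The argument rests on four lemmas. The first one concerns scalar functions.

\begin{lemma}\label{comparison}
If $g\in\mathcal G_r$, $u\in W_1$ and $\int_{-1}^1g(u)=0$, then $\|u'\|_p\ge\alpha_1(p,q,r)\|u\|_q$. Moreover $\alpha_1(p,q,r)<\alpha_1(p,q,s)$ whenever $r<s$ and $q>(2r-1)p$.
\end{lemma}

\begin{proof}
\textit{Step 1 (Smooth constraints).} Assume $g\in C^1(\R)$, so that $g'(t)>0$ for $t\neq0$, and let $u\ne0$. We may replace $u$ by a minimizer of $\|u'\|_p$ among the functions with the same $L^q$ norm and with $\int g(u)=0$. By symmetric rearrangement we may take $u$ even and nonincreasing on $[0,1]$. Its range is an interval $[-z_0,z_1]$ with $z_0,z_1>0$.

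The functions $g'(u)$ and $|u|^{q-2}u$ are linearly independent, since both are nonzero and only the second changes sign. The multiplier rule shows that $u$ and $|u'|^{p-2}u'$ are $C^1$ and that
\begin{equation}\label{EL}
p'\big(|u'|^{p-2}u'\big)'=h'(u),\qquad |u'|^p=h(u),\qquad h(z)=c+\mu g(z)-\lambda|z|^q,
\end{equation}
for some constants $c,\mu,\lambda$. Replacing $u$ by $-u(\cdot+1)$ if necessary, we assume $\mu\ge0$.

We have $h(-z_0)=h(z_1)=0$ and $c=h(0)\ge0$. Thus $\lambda z_1^q=c+\mu g(z_1)\ge0$, and $\lambda>0$ because $h\not\equiv0$. Integrating the first equation in \eqref{EL} gives
\begin{equation}\label{qsign}
\lambda q\int_{-1}^1|u|^{q-2}u=\mu\int_{-1}^1g'(u)\ge0 .
\end{equation}
Since $h(-z)$ is strictly decreasing for $z>0$, we have $h(z)\ge h(-z)>0$ for $0\le z<z_0$. Hence $z_1\ge z_0$, and the distribution of $u$ has density $2h^{-1/p}$ on $(-z_0,z_0)$.

It follows that the signed measure $\nu(E)=|\{u\in E\}|-|\{-u\in E\}|$ is nonpositive on $(0,z_0)$ and nonnegative on $(z_0,\infty)$. With $k=g(z_0)/z_0^{r-1}$, the function $g(z)-kz^{r-1}$ has the same signs and vanishes at $z_0$. Therefore
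\[
0\le\int_{(0,\infty)}\big(g(z)-kz^{r-1}\big)\,d\nu=-k\int_{-1}^1|u|^{r-2}u .
\]
So there is $d\ge0$ with $\int|u+d|^{r-2}(u+d)=0$. By \eqref{qsign} and convexity, $\|u+d\|_q\ge\|u\|_q$. The inequality now follows from the definition of $\alpha_1(p,q,r)$ applied to $u+d$.

\textit{Step 2 (General constraints).} The functions
\[
g_j(t)=\frac{jt^2}{1+jt^2}\;j\int_1^{1+1/j}g(\tau t)\,d\tau
\]
belong to $\mathcal G_r\cap C^1(\R)$ and tend to $g$ locally uniformly. Choose $d_j$ with $\int g_j(u+d_j)=0$. Then $|d_j|\le\|u\|_\infty$, and $d_j\to0$ because $g$ is strictly increasing. Apply Step 1 to $u+d_j$ and let $j\to\infty$.

\textit{Step 3 (Strict monotonicity).} Taking $g(t)=|t|^{s-2}t$ gives $\alpha_1(p,q,r)\le\alpha_1(p,q,s)$. Suppose that equality holds. Let $u$ be a minimizer for $\alpha_1(p,q,s)$, with its sign chosen so that $\int|u|^{q-2}u\ge0$.

For $d>0$, strict convexity gives $\|u+d\|_q>\|u\|_q$. By Step 2, $\int g(u+d)\ne0$ for all $g\in\mathcal G_r$ and $d>0$. This integral is positive for large $d$, so $\int g(u)\ge0$ for all $g\in\mathcal G_r$.

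Let $\psi\in C_c^\infty(\R\setminus\{0\})$ be odd. Both functions $|t|^{s-2}t\pm\eta\psi(t)$ lie in $\mathcal G_r$ for small $\eta>0$, and hence $\int\psi(u)=0$. By approximation, $\int|u|^{q-2}u=0$. Thus $\alpha_1(p,q,r)\ge\alpha_1(p,q,q)$, which contradicts \eqref{scalar}.
\end{proof}

We call $u$ \emph{antiperiodic} if $u(x+1)=-u(x)$ for all $x$. Let $\beta_n$ be the infimum of $\|u'\|_p/\|u\|_q$ over nonzero antiperiodic $u\in W_n$. These functions satisfy all our constraints, so $\alpha_n\le\beta_n$ and $\widetilde\alpha_n\le\beta_n$. Clearly also $\alpha_n\le\alpha_1$ and $\beta_n\le\beta_1$.

\begin{lemma}\label{reduction}
Let $n\ge1$, $g\in\mathcal G_r$, and let $u\in W_n$ satisfy $\int_{-1}^1g(\xi\cdot u)=0$ for all $\xi$.

(i) If $q\ge p$, then $\|u'\|_p\ge\alpha_1(p,q,r)\|u\|_q$. When $q>p$, equality forces $u$ to take its values in a line through the origin.

(ii) If $q\le p$, then $\|u'\|_p\ge\beta_n\|u\|_q$, and equality forces $u$ to be antiperiodic.

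(iii) For all $p,q$ one has $\widetilde\alpha_n(p,q,q)=\alpha_n(p,q,q)=\beta_n$.
\end{lemma}

\begin{proof}
\textit{Step 1 (Averaging over directions).} Let $C>0$ be defined by $\int_{S^{n-1}}|\xi\cdot y|^q\,d\xi=C|y|^q$. Lemma \ref{comparison} and Minkowski's inequality in $L^{q/p}(S^{n-1})$ give
\[
C\,\alpha_1(p,q,r)^q\,\|u\|_q^q\le\int_{S^{n-1}}\Big(\int_{-1}^1|\xi\cdot u'|^p\Big)^{q/p}d\xi\le C\|u'\|_p^q .
\]
Suppose that $q>p$ and that equality holds. Then, for almost every $x$, the functions $\xi\mapsto|\xi\cdot u'(x)|^p$ are multiples of a single function. So $u'$ is parallel to a fixed vector $e$, and $u=we+c$ with $w$ scalar and $c\perp e$ constant. The constraint with $\xi=c$ gives $c=0$. This proves (i).

\textit{Step 2 (Cutting the curve in two).} Fix $t$ and put $c(t)=\frac12(u(t)+u(t+1))$. The function $u-c(t)$ takes opposite values at the endpoints of $I_1=[t,t+1]$, and also at those of $I_2=[t+1,t+2]$. Each of the two restrictions thus extends to an antiperiodic function, and adding the resulting inequalities gives
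\begin{equation}\label{halves}
\beta_n^q\,\|u-c(t)\|_q^q\le\frac12\sum_{j=1}^2\Big(2\int_{I_j}|u'|^p\Big)^{q/p}.
\end{equation}
This holds for every $u\in W_n$. If $q\le p$, the right side is at most $\|u'\|_p^q$ by concavity.

Suppose that $u$ is not antiperiodic, that is $c\not\equiv0$, and take $\xi=\int_{-1}^1|u|^{q-2}u$. The function $g(\xi\cdot u(t))+g(\xi\cdot u(t+1))$ has mean zero and has the sign of $\xi\cdot c(t)$. Hence there is $t$ with $c(t)\ne0$ and $\xi\cdot c(t)\le0$. By strict convexity,
\[
\|u-c(t)\|_q^q>\|u\|_q^q-q\,\xi\cdot c(t)\ge\|u\|_q^q .
\]
Together with \eqref{halves} this gives $\beta_n\|u\|_q<\|u'\|_p$, and (ii) follows.

\textit{Step 3 (The case $r=q$).} Let now $u\in W_n$ satisfy only $\int|u|^{q-2}u=0$. By convexity, $\|u\|_q\le\|u-c\|_q$ for every constant $c$. By continuity we can choose $t$ so that the two integrals on the right of \eqref{halves} are equal. We obtain $\beta_n\|u\|_q\le\|u'\|_p$, so $\widetilde\alpha_n(p,q,q)=\beta_n$. In particular $\alpha_1(p,q,q)=\beta_1$.

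If $q\le p$, then $\alpha_n(p,q,q)=\beta_n$ by (ii). If $q\ge p$, then (i) gives $\alpha_n(p,q,q)=\beta_1\ge\beta_n\ge\alpha_n(p,q,q)$.
\end{proof}

We next solve the antiperiodic problem. Note that
\begin{equation}\label{fprime}
\frac{\rho f'(\rho)}{f(\rho)}=\frac{(p'+q)(1-\rho^q)}{q+p'(1-\rho^q)} .
\end{equation}
Thus $f''(1)<0$, and for $0<m<1$ the equation $f=m$ has two simple roots $\rho_-<1<\rho_+$. In particular $\Theta$ is continuous. Tonelli's theorem gives $K(m)=\pi m+2\int_m^1\Theta$, so $K$ is continuous on $[0,1]$ and
\begin{equation}\label{Kprime}
K'(m)=\pi-2\Theta(m),\qquad0<m<1 .
\end{equation}

\begin{lemma}\label{anti}
Let $n\ge2$. Then $\beta_n=2^{\frac1p-\frac1q}\min K$. Each minimum point $m$ of $K$ gives a unique antiperiodic minimizer, and there are no others. The minimizer describes a segment if $m=0$, a uniformly traversed circle if $m=1$, and a non-circular strictly convex plane curve if $0<m<1$.
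\end{lemma}

\begin{proof}
\textit{Step 1 (Euler-Lagrange system).} The direct method gives an antiperiodic minimizer $w$. It solves $(|w'|^{p-2}w')'=-\lambda|w|^{q-2}w$ on $\R$ for some $\lambda$. Choose $a,T>0$ such that, for $u(t)=a\,w(t/T)$, both $|u|^q$ and $|u'|^p$ have mean value $1$. Then $u(t+T)=-u(t)$ and $\beta_n=2^{1/p-1/q}T$.

Testing the rescaled equation with $u$ shows that its multiplier is $1$. So $u$ and $v=|u'|^{p-2}u'$ are $C^1$ and satisfy
\begin{equation}\label{system}
u'=|v|^{p'-2}v,\qquad v'=-|u|^{q-2}u,\qquad\frac{|v|^{p'}}{p'}+\frac{|u|^q}{q}=\frac1{p'}+\frac1q .
\end{equation}
The last relation is conservation of energy, the constant being found by taking mean values.

Conversely, let $(u,v)$ solve \eqref{system} with $u(t+T)=-u(t)$. An integration by parts and the energy relation give
\begin{equation}\label{action}
\int_0^T|u'|^p=\int_0^Tv\cdot u'=\int_0^T|u|^q=T .
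\end{equation}
Hence $x\mapsto u(Tx)$ is antiperiodic, with quotient $2^{1/p-1/q}T$. It remains to find the least possible $T$.

\textit{Step 2 (Lower bound for $T$).} The bivector $u\wedge v$ is constant along solutions. Its norm $m$ satisfies $m\le|u||v|=f(|u|)\le1$. We claim that $T\ge K(m)$.

Let $m=0$. The vectors $u,v$ are collinear and never vanish together. By \eqref{system}, the direction of each is locally constant where it is nonzero, so both stay on a fixed line. Viewed as a pair of scalars, $(u,v)$ runs with nonzero velocity along the energy curve, which encloses the area $2K(0)$. By \eqref{action}, $T=\int v\,du$ is an odd multiple of $K(0)$.

If $m>0$, then $u$ and $v$ never vanish and span a fixed plane. Let $(\rho,\theta)$ be suitably oriented polar coordinates of $u$ in this plane, and let $\zeta=u\cdot v$. Then $\zeta^2=f(\rho)^2-m^2$ and
\[
\rho'=|v|^{p'-2}\frac{\zeta}{\rho},\quad
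\theta'=|v|^{p'-2}\frac{m}{\rho^2},\quad
\zeta'=\Big(1+\frac{p'}q\Big)(1-\rho^q),\quad
v\cdot u'=\zeta\frac{\rho'}{\rho}+m\theta' .
\]
For $m=1$ we get $\rho\equiv1$ and $\theta'\equiv1$, so $T$ is an odd multiple of $\pi=K(1)$.

For $0<m<1$ the function $\rho$ oscillates periodically between $\rho_-$ and $\rho_+$, and $\theta$ increases by $2\Theta(m)$ during each full oscillation. In time $T$ there are $k\ge1$ full oscillations, and $\theta$ increases by $j\pi$ with $j\geq1$ odd. By \eqref{action},
\[
T=j\pi m+2k\int_{\rho_-}^{\rho_+}\sqrt{f^2-m^2}\,\frac{d\rho}\rho\ \ge K(m).
\]
In all three cases this description shows that $m$ determines the solution up to a time translation and an orthogonal transformation.

\textit{Step 3 (The bound is attained).} Let $m$ be a minimum point of $K$, and take a solution of \eqref{system} with $|u\wedge v|=m$. If $m=0$ or $m=1$, it changes sign after the time $T=K(m)$.

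Otherwise $\Theta(m)=\pi/2$ by \eqref{Kprime}. One oscillation then rotates $(u,v)$ by the angle $\pi$, so $j=k=1$ and again $T=K(m)$. In this case the curve is simple, since $\theta$ increases strictly by $2\pi$ over a period. Its curvature does not vanish, since $v\wedge v'=|u|^{q-2}\,u\wedge v\neq0$. It is therefore strictly convex. It is not a circle, because it is symmetric about $0$ and $\rho$ is not constant.
\end{proof}

\begin{lemma}\label{studyK}
Let $(p,q)\ne(2,2)$.

(i) If $p'+q\le4$, then $K'<0$ on $(0,1)$.

(ii) If $4-p'<q<p$, there is $m_0\in(0,1)$ with $K'<0$ on $(0,m_0)$ and $K'>0$ on $(m_0,1)$.

(iii) If $q\ge p$, then $K'>0$ on $(0,1)$.
\end{lemma}

\begin{proof}
Put
\[
\kappa=\frac{p'+q}{4},\qquad\delta=\frac{q-p'}{q+p'}\in(-1,1).
\]
By hypothesis $(\kappa,\delta)\ne(1,0)$. Since $p+p'\ge4$, with equality only for $p=2$, we have $\kappa>1$ in case (iii).

\textit{Step 1 (A concavity property).} For $t>0$ let $\rho_\pm(t)$ be the roots of $f=e^{-t}$, and set
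\[
A=\frac{q}{(p'+q)(\rho_+^q-1)},\quad B=\frac{q}{(p'+q)(1-\rho_-^q)},\quad S=A+B,\quad\varepsilon=A-B+\delta .
\]
From $0<\rho_-<1<\rho_+<R$ we get $S+\varepsilon=2A+\delta>1$ and $S-\varepsilon=2B-\delta>1$. Thus $S>1+|\varepsilon|$. By \eqref{fprime},
\[
(\log\rho_+)'=A-\frac{1-\delta}2,\qquad(\log\rho_-)'=-B-\frac{1-\delta}2 .
\]
Hence $S=(\log(\rho_+/\rho_-))'$ and
\[
A'=-\kappa A\big[(S+\varepsilon)^2-1\big],\qquad B'=-\kappa B\big[(S-\varepsilon)^2-1\big].
\]
In terms of $Z=S^2-1$ and $P=\varepsilon(2\delta-3\varepsilon)$ these equations become
\begin{equation}\label{ode}
S'=-\kappa S(Z-P),\qquad
\varepsilon'=-\kappa\big[(3\varepsilon-\delta)Z+2\varepsilon+\varepsilon^2(\varepsilon-\delta)\big].
\end{equation}
Define $\sigma(t)>0$ by $S^{-2}=1-e^{-2\sigma}$. Then $\sigma'=\kappa(1-P/Z)$. As $t\to0$ we have $S\to\infty$, and $A/B\to1$ because $f''(1)\ne0$. So $\varepsilon/S\to0$ and
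\[
\sigma(0+)=0,\qquad\sigma'(0+)=\kappa .
\]

We claim that $\sigma$ is concave, and strictly concave if $\delta\ne0$. We have $\sigma''=-2\kappa^2N/Z^2$, where by \eqref{ode}
\begin{align*}
N=\frac{P'Z-PZ'}{2\kappa}={}&(6\varepsilon^2-4\delta\varepsilon+\delta^2)Z^2\\
&+\varepsilon^2(3-3\delta^2+8\delta\varepsilon-6\varepsilon^2)Z-\varepsilon^2(2\delta-3\varepsilon)^2 .
\end{align*}
Write $Z=\varepsilon^2+V$, so that $V>2|\varepsilon|$. Then
\begin{align*}
N={}&\big[2\varepsilon^2+(2\varepsilon-\delta)^2\big]V^2+\varepsilon^2(3-\delta^2+6\varepsilon^2)V\\
&+\varepsilon^4(3-2\delta^2+4\delta\varepsilon)-\varepsilon^2(2\delta-3\varepsilon)^2 .
\end{align*}
This expression is nondecreasing in $V\ge0$, and strictly increasing if $\delta\ne0$. Its value at $V=2|\varepsilon|$ is
\[
\varepsilon^2\Big[\big((6-2\delta^2)|\varepsilon|-4\delta\varepsilon\big)+(18-2\delta^2)\varepsilon^2+\big(12|\varepsilon|^3+4\delta\varepsilon^3\big)\Big].
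\]
Each of the three terms is nonnegative because $|\delta|<1$. This proves the claim.

\textit{Step 2 (A formula for $K'$).} Put
\[
y=1-e^{-2t},\qquad w=S\sqrt y=\Big(\frac{1-e^{-2t}}{1-e^{-2\sigma}}\Big)^{1/2},\qquad x=e^{2t}-1,\qquad\gamma(x)=w-1 ,
\]
and $X=m^{-2}-1$. Changing variables on the two monotone branches of $f$, we find
\[
2\Theta(m)=2\int_0^{-\log m}\frac{m\,S\,dt}{\sqrt{e^{-2t}-m^2}}=\int_0^X\frac{w\,dx}{\sqrt{x(X-x)}} .
\]
By \eqref{Kprime} it follows that
\[
-K'(m)=G(X):=\int_0^X\frac{\gamma(x)\,dx}{\sqrt{x(X-x)}} .
\]
The sign of $\gamma$ is that of $t-\sigma(t)$. If $\kappa\le1$, Step 1 gives $\sigma(t)<t$ for all $t>0$, and (i) follows.

From now on let $\kappa>1$. By concavity there is $x_0\in(0,\infty]$ with $\gamma<0$ on $(0,x_0)$ and $\gamma\ge0$ on $[x_0,\infty)$. In particular $G(X)<0$ for $X\le x_0$, so $K'>0$ near $m=1$.

\textit{Step 3 (At most one change of sign).} Suppose $x_0<\infty$ and let $x>x_0$, so that $\sigma\le t$ and $w\ge1$. Since $\sigma$ is concave and $(1-e^{-2s})/s$ is decreasing in $s$, we have $\sigma'\le\sigma/t\le w^{-2}$. Hence
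\[
\frac1w\frac{dw}{dt}=\frac{1-y}{y}-\sigma'\,\frac{w^2-y}{y}\ge\frac1{w^2}-1 .
\]
Since $x\frac{d}{dx}=\frac y2\frac d{dt}$ and $0<y<1$, we get
\[
\frac{d}{dx}(x\gamma)\ge(w-1)-\frac12\Big(w-\frac1w\Big)=\frac{(w-1)^2}{2w}\ge0 .
\]
For $X>x_0$, an integration by parts using $\gamma(x_0)=0$ gives
\[
\sqrt X\,G(X)=\int_0^{x_0}\frac{\gamma(x)\,dx}{\sqrt{x}\,\sqrt{1-x/X}}+2\int_{x_0}^X\frac{d(x\gamma)}{dx}\sqrt{\frac1x-\frac1X}\;dx .
\]
The first term is strictly increasing in $X$ and the second is nondecreasing. By monotone convergence and Tonelli's theorem, their sum tends to
\[
\ell=\int_0^\infty\frac{\gamma(x)}{\sqrt x}\,dx
\]
as $X\to\infty$. So if $\ell\le0$, then $G<0$ everywhere. If $\ell>0$, then $G$ has exactly one zero, and it is negative before and positive after that zero. The same alternative holds when $x_0=\infty$, for then $G<0$ and $\ell<0$.

\textit{Step 4 (The sign of $\ell$).} Undoing the change of variables,
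\[
\frac\ell2=\lim_{m\to0}\Big[\int_{\rho_-}^{\rho_+}\frac{d\rho}{\rho f(\rho)}-\frac1m\Big].
\]
With $\rho=Rz$ we have $f=Cz(1-z^q)^{1/p'}$ for a constant $C>0$. Since $q>1$, the equation $f(\rho_-)=m$ gives $C/m=R/\rho_-+o(1)$. Therefore
\[
\frac{C\ell}2=\int_0^1\frac{(1-z^q)^{-1/p'}-1}{z^2}\,dz-1 .
\]
The right side is strictly increasing in $p$. It vanishes for $p=q$, since the integrand then has the primitive $\big(1-(1-z^q)^{1/q}\big)/z$. So $\ell$ has the sign of $p-q$. As $X$ is a decreasing function of $m$, Step 3 yields (ii) and (iii).
\end{proof}

The two theorems can now be assembled.

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1 (The constant).} Lemmas \ref{reduction}(iii) and \ref{anti} give $\alpha_n(p,q,q)=\beta_n=2^{1/p-1/q}\min K$.

If $q\le p$, then $q<(2r-1)p$. By Lemma \ref{reduction}(ii), $\alpha_n(p,q,r)=\beta_n$ and all minimizers are antiperiodic. If $q\ge p$, Lemma \ref{reduction}(i) gives $\alpha_n(p,q,r)=\alpha_1(p,q,r)$ for every $r$, so \eqref{scalar} applies. This proves the two displayed assertions.

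\textit{Step 2 (The minimizers).} In cases (a) and (b) we have $q<p$. By Lemma \ref{studyK} the only minimum point of $K$ is $1$ in case (a) and $m_0$ in case (b). Lemma \ref{anti} then identifies the minimizer. The strict inequality in (b) holds because $K(m_0)<K(1)=\pi$, and because $\alpha_1(p,q,r)$ is attained while no segment is a minimizer.

In case (c), the form of the minimizers follows from Lemma \ref{reduction}(i) if $q>p$. If $q=p\ne2$, they are antiperiodic, and we apply Lemmas \ref{anti} and \ref{studyK}(iii).

\textit{Step 3 (Limit cases).} Let $q=1$ or $p=\infty$. Choose $(p_j,q_j)\to(p,q)$ with $1<q_j<p_j<\infty$, taking $p_j=p$ if $p<\infty$ and $q_j=q$ if $q>1$. By dominated convergence, $K$ is continuous in $(m,p',q)\in[0,1]\times[1,\infty)^2$. Passing to the limit in the inequality for a fixed admissible $u$ gives $\alpha_n(p,q,r)\ge2^{1/p-1/q}\min K$.

For the converse, let $u_j$ be an optimal solution of \eqref{system} for $(p_j,q_j)$, with half period $T_j\to\min K$. The functions $|u_j|^{q_j}$ and $|u_j'|^{p_j}$ have mean value $1$, and they are uniformly bounded by the energy relation. So if $p=\infty$, then $\limsup\|u_j'\|_\infty\le1$. If $q=1$, the mean value of $|u_j|$ has lower limit at least $1$. The test functions $u_j(T_jx)$ therefore give the reverse inequality.

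Finally, Steps 1 and 2 of Lemma \ref{studyK} remain valid when $p'=1$ or $q=1$. They show that $\min K=K(1)$ exactly when $p'+q\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
\textit{Step 1 (The positive statements).} The inequality in (i) is contained in Lemma \ref{reduction}. The interval $1<r\le\frac{p+q}{2p}$ is nonempty only if $q>p$. In that case $\alpha_n=\alpha_1$, and Lemma \ref{comparison} gives strict monotonicity. The constancy for larger $r$ follows from Theorem \ref{main} and \eqref{scalar}. In (ii), the two constraints coincide for $r=2$, and the case $r=q$ is Lemma \ref{reduction}(iii).

\textit{Step 2 (Reduction to one example).} Let $r>3$. An antiperiodic $u$ satisfies $|u(x)|=\frac12|u(x+1)-u(x)|\le\frac14\|u'\|_1$. By H\"older's inequality,
\[
\widetilde\alpha_n(p,q,q)=\beta_n\ge2^{1+\frac1p-\frac1q}.
\]
It is enough to find a periodic plane curve $u$ with
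\begin{equation}\label{example}
|u'|=2\ \text{a.e.},\qquad\|u\|_\infty>1,\qquad\int_{-1}^1|u|^{r-2}u=0 .
\end{equation}
Indeed, we then have $\|u'\|_p=2^{1+1/p}$ for all $p$, and $\|u\|_q>2^{1/q}$ for all large $q$.

\textit{Step 3 (Construction).} For Lipschitz $\varphi$ on $[-1,1]$ put
\[
Q(\varphi)=\int_{-1}^1\Big[(1+|z|^{r-2}z)\,\varphi'^2+(r-2)|z|^{r-4}z\,\varphi^2\Big]dz .
\]
One finds $Q(1-z)=(6-2r)/(r-1)<0$. The cut-off functions
\[
\chi_j(z)=\min\big\{1,\ (2+j^{-1}\log(1+z))_+\big\}
\]
vanish near $z=-1$, tend to $1$ on $(-1,1]$, and satisfy $\int_{-1}^1(1+z)\chi_j'^2=1/j$. Since $0\le1+|z|^{r-2}z\le(r-1)(1+z)$, we get $Q((1-z)\chi_j)\to Q(1-z)$. We can therefore fix a Lipschitz $\varphi$ with $\varphi(\pm1)=0$ and $Q(\varphi)<0$.

For small $\eta>0$ consider the unit speed arc
\[
\Gamma(z)=\Big(1-\int_z^1\sqrt{1-\eta^2\varphi'^2},\ \ \eta\varphi(z)\Big),\qquad-1\le z\le1 .
\]
Its endpoints lie on the first axis, and $\Gamma(1)=(1,0)$. Its first component equals $z+\frac{\eta^2}2\int_z^1\varphi'^2+O(\eta^4)$. The function $F(y)=|y|^{r-2}y_1$ is $C^2$ on $\R^2$ because $r>3$. Taylor's formula at $(z,0)$ and Fubini's theorem give
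\[
\int_{-1}^1F(\Gamma(z))\,dz=\frac{\eta^2}2Q(\varphi)+o(\eta^2),
\]
which is negative for small $\eta$.

Fix such an $\eta$. By continuity there is $d>0$ with $\int_{-1}^1F(\Gamma+(d,0))=0$. The arc $\Gamma+(d,0)$ and its mirror image in the first axis form a closed curve of length $4$. Let $u$ be its parametrization on $[-1,1]$ with speed $2$. The first component of $\int|u|^{r-2}u$ vanishes by the choice of $d$, and the second vanishes by symmetry. Since $u$ passes through $(1+d,0)$, it satisfies \eqref{example}.
\end{proof}

\end{document}
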